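\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question*}{Question}

\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\Con}{\mathsf{Con}}
\newcommand{\III}{\mathsf{I3}}
\newcommand{\Emb}{\mathsf{Emb}_L}
\newcommand{\crit}{\operatorname{crit}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\rk}{\operatorname{rk}}

\title[Equations between elementary embeddings]{Equations between elementary embeddings and the hierarchy of consistency strength}
\author{Claude}
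\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The large cardinal axioms appear to be well-ordered by consistency strength, and the strong ones typically assert that elementary embeddings exist. We show that the second fact does not account for the first. We consider axioms saying that finitely many nontrivial elementary embeddings satisfy finitely many equations under composition, and we determine exactly what they express. For embeddings of $V_\lambda$ they are the conjunctions of $\III$ with a $\Sigma^1_1$ sentence. For embeddings of $L$ they are the conjunctions of ``$0^\sharp$ exists'' with a $\Pi^0_1$ sentence, or with a $\Sigma^1_2$ sentence if some squares may be required to be pullbacks. It follows that one fixed system of equations, with a single variable exponent, realizes every consistency strength from $\III$ upward. Generalized ordinal analysis assigns the same ordinals to all of its true instances. With pullbacks, the orderings given by consistency strength and by ordinal analysis at different admissible ordinals can be prescribed independently.
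\end{abstract}

\maketitle

\section{Introduction}

The large cardinal axioms are the standard scale for measuring the strength of theories. As far as anyone can tell, this scale is a well-order, and Shelah counts the explanation of its linearity among his logical dreams \cite{Shelah}. Steel points to a further regularity: on natural extensions of $\ZFC$, comparing consistency strength and comparing arithmetical consequences give the same result \cite{Steel}. All of this fails for arbitrary theories. What is it about large cardinal axioms that makes them behave so well?

Two approaches have produced theorems. The first changes the ordering. Building on \cite{PakhomovWalsh, Walsh}, Jeon and Walsh \cite{JeonWalsh} prove that sound, suitably definable set theories are pre-well-ordered by the strength of their $\Sigma_1$-reflection principles over an admissible $L_\alpha$, provided that the $\Pi_1$ truths of $L_\alpha$ may be used as an oracle. Their ordering is the one given by Pohlers' generalized ordinal analysis \cite{Pohlers}. Since the oracle contains every true consistency statement, this leaves consistency strength itself untouched.

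The second approach keeps the ordering and restricts the form of the axioms. Pakhomov and Lazar \cite{PakhomovLazar} prove that the theories generated by a certain family of reflection operators, which exhaust bar induction, are pre-well-ordered by actual consistency strength. For large cardinals there is an obvious form to try, namely, the assertion that certain elementary embeddings exist. The examples of non-linearity and ill-foundedness due to Hamkins \cite{Hamkins} and to Hamkins and Stonestrom \cite{HamkinsStonestrom} do not have this form. They refer to computations, to arithmetical problems, or to special enumerations of axioms. So one might hope for a well-ordering theorem covering the axioms that speak of elementary embeddings and of nothing else.

In this paper we show that there is no such theorem, even if the axioms only ask that a finite diagram commute. Here are the definitions.

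\begin{definition}
A \emph{system} is a nonempty finite set $E$ of equations $u=v$, where $u$ and $v$ are nonempty words in some unknowns. Juxtaposition is read as composition. In a \emph{marked system}, some equations $u\circ u'=v\circ v'$ are also marked as \emph{pullback squares}. This means that whenever $u(x)=v(y)$, there is a $z$ with $x=u'(z)$ and $y=v'(z)$.
\end{definition}

\begin{definition}
The axiom $\III(E)$ says that, for some limit ordinal $\lambda$, there are nontrivial elementary embeddings $V_\lambda\to V_\lambda$ satisfying $E$. The axiom $\Emb(E)$ says that there are nontrivial elementary embeddings $L_{\omega_1}\to L_{\omega_1}$ satisfying $E$.\footnote{We use $L_{\omega_1}$ to keep the axiom first-order. In a class theory, the same proofs apply to embeddings $L\to L$.}
\end{definition}

For example, if $E$ consists of the equation $jj=kj$, then $\III(E)$ is equivalent to the usual rank-into-rank axiom $\III$, and $\Emb(E)$ is equivalent to the existence of $0^\sharp$. Our first main theorem classifies all such axioms. It is proved in Corollary \ref{upper} and Theorems \ref{main1} and \ref{main2}.

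\begin{theorem*}
There are systems $E_n$ and marked systems $F_n$, each depending on $n$ only through one exponent in one equation, with the following properties.
\begin{enumerate}
\item From a $\Sigma^1_1$ sentence $\varphi$ one can compute an $n$ such that
\[\ZFC\vdash \III(E_n)\leftrightarrow(\III\wedge\varphi).\]
\item From a $\Pi^0_1$ sentence $\varphi$ one can compute an $n$ such that
\[\ZFC\vdash \Emb(E_n)\leftrightarrow(0^\sharp\text{ exists}\wedge\varphi).\]
\item From a $\Sigma^1_2$ sentence $\varphi$ one can compute an $n$ such that
\[\ZFC\vdash \Emb(F_n)\leftrightarrow(0^\sharp\text{ exists}\wedge\varphi).\]
\end{enumerate}
Conversely, for every system $E$ and marked system $F$, the axioms $\III(E)$, $\Emb(E)$ and $\Emb(F)$ are provably equivalent to conjunctions as in {\rm(1)}, {\rm(2)} and {\rm(3)}, respectively.
\end{theorem*}

Our second main theorem says that these axioms fill the entire hierarchy of consistency strength above their starting point.

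\begin{theorem*}
Every recursively enumerable extension of $\ZFC+\III$ is equiconsistent with some $\ZFC+\III(E_n)$. Every recursively enumerable extension of $\ZFC+{}$``$0^\sharp$ exists'' is equiconsistent with some $\ZFC+\Emb(E_n)$.
\end{theorem*}

Under the obvious consistency assumption, it follows that every countable partial order embeds into the consistency strengths of either family. Moreover, two of the axioms $\III(E_n)$ contradict each other, although each is equiconsistent with $\III$.

Our last main theorem relates these axioms to the orderings of Jeon and Walsh. Write $|T|_l$ for the generalized proof-theoretic ordinal of $T$ at $\omega_l^{\mathsf{CK}}$, the $l$th admissible ordinal above $\omega$. We will see that all true theories $\ZFC+\III(E)$ have the same ordinals $|T|_l$. Pullbacks allow us to change the ordinals, and then no two of the orderings need agree.

\begin{theorem*}
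Assume that there is a measurable cardinal. Let $\preceq$ be a partial order, and let $<_1,\dots,<_r$ be linear orders, on one finite set. There are true theories $T_p$ of the form $\ZFC+\Emb(F_n)$ such that
\[T_p\le_{\Con}T_q\iff p\preceq q\qquad\text{and}\qquad |T_p|_l<|T_q|_l\iff p<_l q\quad(1\le l\le r).\]
\end{theorem*}

We do not claim that these axioms would arise in practice; the exponent $n$ codes a program. So our results neither refute nor explain the empirical observation about natural theories. They show that any formal definition of ``large cardinal axiom'' for which the observation becomes a theorem must exclude some finite commutative diagrams of elementary embeddings.

The proofs have two parts. First we transfer the problem to increasing maps on well-orders. Dougherty and Jech \cite{DoughertyJech} represented the algebra generated by one rank-into-rank embedding by increasing maps on $\omega$. We need to pass in both directions, using the algebra of embeddings studied by Laver \cite{Laver}. Then we show how to compute with equations between increasing maps. The closest precedent is Julia Robinson's description of the hyperarithmetical functions by finite systems of functional equations \cite{Robinson}. She allows arbitrary functions and holds the successor function fixed. We have no constants, and monotonicity denies us her pairing functions, so we store information in the relative order of values instead. The use of pullbacks to control well-foundedness is suggested by Girard's dilators \cite{Girard}.

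The paper is organized as follows. In \textsection\ref{transfer} we prove the transfer results and the upper bounds. In \textsection\ref{clauses} we show that equations can express propositional constraints. In \textsection\ref{machines} we construct $E_n$, and in \textsection\ref{pullbacks} we construct $F_n$. In \textsection\ref{strength} we draw the consequences for consistency strength, and in \textsection\ref{ordinals} those for ordinal analysis. We close in \textsection\ref{discussion} with a discussion of what remains open. We work in $\ZFC$ throughout.

\section{Embeddings and increasing maps}\label{transfer}

By \emph{increasing} we always mean strictly increasing. Products of well-orders are ordered lexicographically, with the first coordinate the most significant.

\begin{definition}
A \emph{solution} of a (marked) system \emph{in a well-order} $W$ is an interpretation of the unknowns by increasing maps $W\to W$, none of them the identity, that satisfies the system. The system is \emph{solvable} if it has a solution in some well-order.
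\end{definition}

An increasing map $f\colon W\to W$ satisfies $f(x)\ge x$ for all $x$. It follows that
\begin{equation}\label{subword}
u(x)\le v(x)\quad\text{whenever the word $u$ is obtained from $v$ by deleting letters.}
\end{equation}

\subsection{Embeddings of $V_\lambda$}

Let $\lambda$ be a limit ordinal and let $j\colon V_\lambda\to V_\lambda$ be nontrivial and elementary. By Kunen's theorem, the critical sequence $\kappa_m=j^m(\crit j)$ is cofinal in $\lambda$ \cite[\textsection 23]{Kanamori}. If $k\colon V_\lambda\to V_\lambda$ is nontrivial and elementary, then so is the \emph{application} $j\cdot k=\bigcup_{\alpha<\lambda}j(k\cap V_\alpha)$. The following identities are standard \cite{Laver, Dehornoy}:
\[\crit(j\cdot k)=j(\crit k),\qquad (j\cdot k)\circ j=j\circ k,\qquad j\cdot(k\circ k')=(j\cdot k)\circ(j\cdot k').\]
The next lemma may be known to specialists.

\begin{lemma}\label{inc}
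To each increasing $f\colon\omega\to\omega$ one can assign an elementary $j_f\colon V_\lambda\to V_\lambda$ so that $j_{fg}=j_fj_g$ and $j_f(\kappa_m)=\kappa_{f(m)}$ for all $m$.
\end{lemma}

\begin{proof}
Let $\delta_n\colon\omega\to\omega$ be the increasing map whose range omits only $n$. Put $j_0=j$ and $j_{n+1}=j\cdot j_n$. By induction, $\crit j_n=\kappa_n$ and $j_n(\kappa_m)=\kappa_{\delta_n(m)}$. We have $j_0j_n=j_{n+1}j_0$, and applying $j$ repeatedly to both sides gives
\[j_mj_n=j_{n+1}j_m\qquad(m\le n).\]
The $\delta_n$ satisfy the same relations. For a possibly empty word $w$ in the $\delta_n$, let $j_w$ be the corresponding composite of the $j_n$.

We claim that $j_w\restriction V_{\kappa_m}$ depends only on the values $w(0),\dots,w(m)$. Using the relations, we may assume that $w=\delta_{n_r}\cdots\delta_{n_1}$ with $n_1<\dots<n_r$. Then the $n_i$ are exactly the numbers outside the range of $w$. Let $w_0$ be the final segment of $w$ formed by the letters $\delta_n$ with $n<w(m)$. This word is determined by $w(0),\dots,w(m)$. Since $w_0(m)\le w(m)$, the embedding $j_{w_0}$ maps $V_{\kappa_m}$ into $V_{\kappa_{w(m)}}$. The remaining factors of $j_w$ fix that set pointwise. So $j_w$ and $j_{w_0}$ agree on $V_{\kappa_m}$, which proves the claim.

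Every increasing $f$ agrees on $\{0,\dots,m\}$ with some word $w$. For $x\in V_{\kappa_m}$ put $j_f(x)=j_w(x)$. By the claim, $j_f$ is well defined. It is elementary, because on any finite set it agrees with a single $j_w$. Finally, if $w$ agrees with $g$ up to $m$ and $w'$ agrees with $f$ up to $g(m)$, then $w'w$ agrees with $fg$ up to $m$. Hence $j_{fg}=j_fj_g$.
\end{proof}

\begin{proposition}\label{transferV}
For every system $E$, the axiom $\III(E)$ holds if and only if $\III$ holds and $E$ has a solution in $\omega$.
\end{proposition}

\begin{proof}
The direction from right to left follows from Lemma \ref{inc}. Conversely, let $k_1,\dots,k_r\colon V_\lambda\to V_\lambda$ witness $\III(E)$. Let $\xi$ be the largest of their critical points, and let $W$ be the set of ordinals $u(\xi)$, where $u$ is a possibly empty word in the $k_i$. Each $k_i$ moves $\xi$, by Kunen's theorem. So the $k_i$ restrict to a solution of $E$ in the infinite well-order $W$.

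It remains to see that $W\cap\eta$ is finite for each $\eta<\lambda$. By Kunen's theorem there is an $m$ with $k_i^m(\xi)\ge\eta$ for all $i$. A word $u$ of length at least $rm$ contains some letter at least $m$ times, so $u(\xi)\ge\eta$ by \eqref{subword}.
\end{proof}

\subsection{Embeddings of $L$}

It will be convenient to build solutions from maps between several different well-orders.

\begin{lemma}\label{sorts}
Interpret the unknowns of a marked system $F$ by increasing, non-surjective maps between nonempty countable well-orders. Suppose that the two sides of each equation are composable, have the same domain and codomain, and are equal, and that the marked squares are pullbacks. Then $F$ has a solution in $\omega_1$.
\end{lemma}

\begin{proof}
Replace each well-order $W$ by $\omega_1\times W$, and each map $f$ by $\mathrm{id}\times f$. This preserves equations, pullbacks and non-surjectivity. Each $\omega_1\times W$ has order type $\omega_1$, so we may identify it with $\omega_1$.
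\end{proof}

By the L\"owenheim--Skolem theorem, a solvable marked system has a solution in a countable well-order. By Lemma \ref{sorts} it then has a solution in $\omega_1$.

Suppose that $0^\sharp$ exists. Let $I=\{i_\xi\mid\xi<\omega_1\}$ list the countable Silver indiscernibles in increasing order, and let $H(A)$ denote the Skolem hull of $A$ in $L_{\omega_1}$. We use the following standard facts \cite[\textsection 9]{Kanamori}. The set $I$ is a set of indiscernibles for $L_{\omega_1}$, and $H(I)=L_{\omega_1}$. For $A\subseteq I$ we have $H(A)\cap I=A$. By remarkability, if $i\in I$ and $C\subseteq I\setminus i$ is infinite, then $i\subseteq H((I\cap i)\cup C)$. We include a proof of one more familiar property.

\begin{lemma}\label{hulls}
If $A,B\subseteq I$ and $A\cap B$ is uncountable, then $H(A)\cap H(B)=H(A\cap B)$.
\end{lemma}

\begin{proof}
Let $y\in H(A)\cap H(B)$. Choose $\delta\in I$ with $y\in H(I\cap\delta)$, and let $C=(A\cap B)\setminus\delta$. Well-order the finite sets of countable ordinals by letting $a$ precede $b$ when $\max(a\mathbin{\triangle}b)\in b$. Let $a$ be least with $y\in H(a\cup C)$. Then $a\subseteq\delta$.

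We have $a\subseteq I$. Otherwise take $\xi\in a\setminus I$. Remarkability, applied to the least indiscernible above $\xi$, gives $\xi\in H((I\cap\xi)\cup C)$. So we could replace $\xi$ by finitely many smaller ordinals, contrary to the choice of $a$.

Write $y=t(a,\vec c)$ with $t$ a Skolem term and $\vec c$ from $C$. Then $a$ is the least finite set of ordinals satisfying this equation, so it is definable from $y$ and $\vec c$. Hence $a\subseteq I\cap H(A)\cap H(B)=A\cap B$, and $y\in H(A\cap B)$.
\end{proof}

\begin{proposition}\label{transferL}
For every marked system $F$, the axiom $\Emb(F)$ holds if and only if $0^\sharp$ exists and $F$ is solvable.
\end{proposition}

\begin{proof}
By a theorem of Kunen, $0^\sharp$ exists if there is an elementary $j\colon L_\alpha\to L_\beta$ with $\crit j<|\alpha|$ \cite[Theorem 21.1]{Kanamori}. So $\Emb(F)$ implies that $0^\sharp$ exists. Restricting the embeddings to the ordinals gives a solution of $F$.

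Conversely, assume that $0^\sharp$ exists, and take a solution of $F$ in $\omega_1$. An increasing $f\colon\omega_1\to\omega_1$ induces a unique elementary $j_f\colon L_{\omega_1}\to L_{\omega_1}$ with $j_f(i_\xi)=i_{f(\xi)}$. This assignment preserves composition and nontriviality. For injective maps, a commuting square $uu'=vv'$ is a pullback just in case $\ran u\cap\ran v=\ran uu'$. Since $\ran j_f=H(\{i_\xi\mid\xi\in\ran f\})$, Lemma \ref{hulls} shows that pullbacks are preserved too.
\end{proof}

We can now prove the converse half of the classification.

\begin{corollary}\label{upper}
Let $E$ be a system and $F$ a marked system. Provably in $\ZFC$:
\begin{enumerate}
\item $\III(E)$ is equivalent to the conjunction of $\III$ and a $\Sigma^1_1$ sentence;
\item $\Emb(E)$ is equivalent to the conjunction of ``$0^\sharp$ exists'' and a $\Pi^0_1$ sentence;
\item $\Emb(F)$ is equivalent to the conjunction of ``$0^\sharp$ exists'' and a $\Sigma^1_2$ sentence.
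\end{enumerate}
\end{corollary}

\begin{proof}
Having a solution in $\omega$ is $\Sigma^1_1$, and having a solution in a countable well-order is $\Sigma^1_2$. This gives (1) and (3).

For (2), consider the finite first-order theory with a function symbol $f$ and a constant $c_f$ for each unknown $f$. It says that $<$ is a linear order, that each $f$ is increasing, that $f(x)\ge x$ for all $x$, that $f(c_f)>c_f$, and that the equations of $E$ hold. If $E$ is solvable, this theory is consistent. Conversely, take a model, and let $W$ be the substructure generated by the constants. Then \eqref{subword} holds in $W$. By Higman's lemma \cite{Higman}, in every infinite sequence of words over a finite alphabet, some word is obtained from a later one by deleting letters. So $W$ has no infinite descending sequence, and $E$ is solvable. Consistency is a $\Pi^0_1$ property.
\end{proof}

\section{Expressing clauses by equations}\label{clauses}

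Let $N=\{1,2,3,\dots\}$; we use it as our copy of $\omega$ when constructing solutions. The \emph{sign} of a pair of maps $(u,v)$ at $x$ is $+$, $0$ or $-$ according as $u(x)<v(x)$, $u(x)=v(x)$ or $u(x)>v(x)$. Our first observation is that equations can copy signs from one pair to another.

\begin{definition}
For words $u,v,u',v'$, the \emph{match} $(u,v)\approx(u',v')$ abbreviates the two equations
\[ku=k'u',\qquad kv=k'v',\]
where $k$ and $k'$ are unknowns used nowhere else.
\end{definition}

Call a pair $(u,v)$ of maps from $N$ to a well-order \emph{separated} if for all $x\in N$,
\[\max\{u(x),v(x)\}<\min\{u(x+1),v(x+1)\}.\]

\begin{lemma}\label{match}\leavevmode
\begin{enumerate}
\item In any solution of $(u,v)\approx(u',v')$, the two pairs have the same sign at every point.
\item Let $W$ and $W'$ be countable well-orders. Suppose that $u,v\colon N\to W$ and $u',v'\colon N\to W'$ form separated pairs with the same sign at every point. Then there are a countable well-order $U$ and increasing, non-surjective maps $k\colon W\to U$ and $k'\colon W'\to U$ that satisfy the match. If $W=W'=N$, we can take $U=N$.
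\end{enumerate}
\end{lemma}

\begin{proof}
(1) holds because $k$ and $k'$ are increasing. In (2), the rule $u(x)\mapsto u'(x)$, $v(x)\mapsto v'(x)$ defines an isomorphism between a subset of $W$ and a subset of $W'$. Amalgamate the linear orders $W$ and $W'$ over this isomorphism, and add a new least element. The result is a finite union of well-ordered sets, so it is a well-order.

If $W=W'=N$, list the two subsets as $y_1<y_2<\cdots$ and $y_1'<y_2'<\cdots$, and put $y_0=y'_0=0$. Let $k(y)=y+y'_m$ for $y_{m-1}<y\le y_m$, and let $k'(y)=y+y_m$ for $y'_{m-1}<y\le y'_m$.
\end{proof}

Now we obtain disjunctions from the fact that a finite sequence whose last term exceeds its first must go up somewhere.

\begin{definition}\label{compile}
A \emph{literal} is an expression $P(wx)$ or $\neg P(wx)$, where $P$ is a unary predicate symbol and $w$ is a possibly empty word. A \emph{clause} is a nonempty disjunction of literals. A finite list of clauses abbreviates the following equations.

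Fix a number $D$ greater than three times the length of each clause. There are two distinguished unknowns $s$ and $d$, and we include the equation
\[ds=s^Dd.\]
Each predicate $P$ receives two new unknowns $u_P$ and $v_P$. The \emph{pair} of the literal $P(wx)$ is $(u_Pw,v_Pw)$, and the pair of $\neg P(wx)$ is $(v_Pw,u_Pw)$. For each clause $\ell_1\vee\dots\vee\ell_r$ we take new unknowns $t_1,\dots,t_{r-1}$, write $t_0$ for $d$ and $t_r$ for $s^rd$, and include the matches
\[(t_{i-1},t_i)\approx\text{the pair of }\ell_i\qquad(1\le i\le r).\]
\end{definition}

In a solution, we say that $P(x)$ \emph{holds} if $u_P(x)<v_P(x)$, and that $x$ is \emph{moved} if $s(x)>x$.

\begin{lemma}\label{clause}\leavevmode
\begin{enumerate}
\item In any solution of these equations, if $x$ is moved, then $s(x)$ and $d(x)$ are moved and every clause holds at $x$.
\item Interpret the unknowns occurring in the clauses by increasing maps $N\to N$ other than the identity, and put $s(x)=x+1$ and $d(x)=Dx$. Suppose that the predicates are interpreted by subsets of $N$ so that every clause is true at every $x$. Then this interpretation extends to a solution in $N$ in which each $(u_P,v_P)$ is separated, with sign $+$ on $P$ and $-$ off $P$.
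\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $s(x)>x$, then $ss(x)>s(x)$ and $s^Dd(x)=ds(x)>d(x)$. So $s(x)$ and $d(x)$ are moved. Hence $t_0(x)<t_r(x)$, and $t_{i-1}(x)<t_i(x)$ for some $i$. The pair of $\ell_i$ then has sign $+$ at $x$, so $\ell_i$ holds at $x$.

(2) Let $(u_P(x),v_P(x))$ be $(2x,2x+1)$ if $x\in P$, and $(2x+1,2x)$ otherwise. The pair of each literal is then separated. Its sign is $+$ where the literal is true and $-$ elsewhere.

Fix a clause of length $r$ and a point $x$. Let $q<r$ be the number of its literals that are false at $x$. Give each false literal the weight $-1$, and give the true literals positive integer weights with sum $r+q$. Let $t_i(x)$ be $Dx$ plus the sum of the first $i$ weights. This agrees with $t_0=d$ and $t_r=s^rd$. Moreover,
\[Dx-r<t_i(x)<Dx+2r.\]
Since $D>3r$, each $t_i$ is an increasing map $N\to N$ other than the identity, and each $(t_{i-1},t_i)$ is separated. This pair has the same sign as the pair of $\ell_i$ everywhere, so Lemma \ref{match}(2) applies.
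\end{proof}

From now on we describe systems by lists of equations, matches and clauses. We write clauses as implications when convenient, and a biconditional stands for two clauses.

\section{A connection with register machines}\label{machines}

We use register machines with an oracle $X\subseteq\omega$ (cf.\ \cite{Minsky}). Such a machine has registers $1,\dots,K$, where $K\ge 2$, and finitely many states, including $\mathrm{start}$ and $\mathrm{halt}$. Each state $q\ne\mathrm{halt}$ carries one instruction of one of these kinds:
\begin{enumerate}
\item[(a)] Add $1$ to register $i$ and go to $q'$.
\item[(b)] If register $i$ contains $0$, go to $q'$. Otherwise subtract $1$ from it and go to $q''$.
\item[(c)] If the content of register $1$ is in $X$, go to $q'$. Otherwise go to $q''$.
\end{enumerate}
The run on input $n$ begins with $n$ in register $1$ and $0$ in the others.

\begin{definition}
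For a machine $M$, the list $\mathrm{Run}(M,n)$ has unknowns $s,d,e,b,a_1,\dots,a_K$ and predicates $Z_i$, $Q$ and $R_q$. It contains the equations and matches
\[b=a_1^ne,\qquad a_ia_l=a_la_i,\qquad (f,sf)\approx(d,sd)\ \text{ for }f=e,a_1,\dots,a_K,\]
and the clauses
\begin{gather*}
Z_i(ex),\qquad Z_i(x)\to Z_i(a_lx)\ \ (l\ne i),\\
Q(x)\leftrightarrow Q(a_lx)\ \ (l\ne1),\qquad R_{\mathrm{start}}(bx).
\end{gather*}
For each state $q$ it also contains, according to the kind of its instruction:
\begin{enumerate}
\item[(a)] $R_q(x)\to R_{q'}(a_ix)$;
\item[(b)] $R_q(x)\wedge Z_i(x)\to R_{q'}(x)$ and $R_q(a_ix)\to R_{q''}(x)$;
\item[(c)] $R_q(x)\wedge Q(x)\to R_{q'}(x)$ and $R_q(x)\wedge\neg Q(x)\to R_{q''}(x)$.
\end{enumerate}
\end{definition}

Note that $n$ occurs only in the first equation. Given a solution of a system that includes $\mathrm{Run}(M,n)$, let $x_0$ be the least moved point. For $\vec m\in\omega^K$ put
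\[[\vec m]=a_1^{m_1}\cdots a_K^{m_K}e(x_0).\]
The \emph{oracle of the solution} is the set $\{m\mid Q(a_1^me(x_0))\text{ holds}\}$.

\begin{lemma}\label{run}
Every $[\vec m]$ is moved. If $(q,\vec m)$ occurs in the run of $M$ on input $n$ with the oracle of the solution, then $R_q([\vec m])$ holds.
\end{lemma}

\begin{proof}
If $x$ is moved, then so is $d(x)$. By the matches, so are $e(x)$ and each $a_i(x)$. Hence every $[\vec m]$ is moved, and the clauses hold at $x_0$ and at every $[\vec m]$. Since the $a_i$ commute, $Z_i([\vec m])$ holds whenever $m_i=0$, and $Q([\vec m])$ holds just in case $m_1$ is in the oracle. The lemma now follows by induction along the run.
\end{proof}

For the converse, let $p_0=2,p_1=3,\dots$ be the primes, and let $\nu_i(x)$ be the exponent of $p_i$ in $x$. Let $\langle X_y\mid y<\omega\rangle$ be a sequence of oracles. The \emph{standard interpretation} for this sequence is the following interpretation in $N$:
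\[s(x)=x+1,\quad d(x)=Dx,\quad e(x)=2^x,\quad a_i(x)=p_ix,\quad b(x)=3^n2^x.\]
Here $Z_i(x)$ means that $\nu_i(x)=0$, and $Q(x)$ means that $\nu_1(x)\in X_{\nu_0(x)}$. Finally, $R_q(x)$ means that $(q,\nu_1(x),\dots,\nu_K(x))$ occurs in the run of $M$ on input $n$ with oracle $X_{\nu_0(x)}$. By inspection, the displayed equations of $\mathrm{Run}(M,n)$ hold and its clauses are true at every $x\in N$. The pairs in its matches are separated and have sign $+$ everywhere, so Lemma \ref{match}(2) applies to them.

Let $\Phi_n$ be the $n$th oracle program. Fix a universal machine $M_0$, which halts on input $n$ with oracle $X$ just in case $\Phi_n^X$ halts. We add equations saying that $M_0$ does not halt and that its oracle is infinite.

\begin{definition}
The system $E_n$ consists of $\mathrm{Run}(M_0,n)$ and the following, where $c,g,h$ are new unknowns and $P$ is a new predicate:
\begin{gather}
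es=ce,\qquad ca_1=a_1c,\qquad (c,sc)\approx(d,sd),\label{E1}\\
\neg R_{\mathrm{halt}}(x),\qquad P(x)\leftrightarrow Q(ex),\qquad Q(a_1x)\leftrightarrow Q(cx),\label{E2}\\
eg=hed,\qquad (s^3g,gs)\approx(u_P,v_P).\label{E3}
\end{gather}
\end{definition}

The idea of \eqref{E3} is that $g$ must keep up with $d$, yet can take a long step only where $P$ holds. For $X\subseteq\omega$, write $X-y=\{m\mid m+y\in X\}$.

\begin{lemma}\label{En}\leavevmode
\begin{enumerate}
\item If $E_n$ is solvable, then $\Phi_n^X$ diverges for some $X$.
\item If $E_n$ has a solution in $\omega$, then $\Phi_n^X$ diverges for some infinite $X$.
\item If $X$ is infinite and $\Phi_n^{X-y}$ diverges for every $y$, then $E_n$ has a solution in $\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $X$ be the oracle of a solution. Apply Lemma \ref{run} and the clause $\neg R_{\mathrm{halt}}(x)$.

(2) We show that this $X$ is infinite when the solution is in $\omega$. By \eqref{E1}, the map $c$ commutes with $a_1$ and sends moved points to moved points. So \eqref{E1} and \eqref{E2} give
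\[m\in X\iff Q(c^me(x_0))\iff Q(es^m(x_0))\iff P(s^m(x_0)).\]
Suppose that $X$ is finite. Then there is a moved point $y$ such that $P$ fails at every $s^m(y)$. By the match in \eqref{E3}, we have $gs(x)\le s^3g(x)$ wherever $P$ fails. Hence $gs^m(y)\le s^{3m}g(y)$ for all $m$. The equation in \eqref{E3} gives $eg(x)\ge ed(x)$, so $g(x)\ge d(x)$ for all $x$.

The sequence $s^m(y)$ is increasing, so it is unbounded in $\omega$. Choose $l$ with $g(y)\le s^l(y)$. Then
\[s^{Dm}(y)\le s^{Dm}d(y)=ds^m(y)\le gs^m(y)\le s^{3m+l}(y).\]
Thus $Dm\le 3m+l$ for all $m$, which contradicts $D>3$.

(3) Take the standard interpretation for $X_y=X-y$. Put $c(x)=2x$ and $P=X\cap N$. Now $Q(x)$ means that $\nu_0(x)+\nu_1(x)\in X$. So the equations in \eqref{E1} and the clauses in \eqref{E2} are true. The pair $(c,sc)$ is separated and has sign $+$. By Lemmas \ref{match} and \ref{clause}, it remains only to satisfy \eqref{E3}.

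Let $x^+$ be the least element of $P$ above $x$. Define
\[g(1)=D\min P+1,\qquad g(x+1)=\begin{cases}g(x)+Dx^+&\text{if }x\in P,\\ g(x)+2&\text{if }x\notin P.\end{cases}\]
The pair $(s^3g,gs)$ has sign $+$ on $P$ and $-$ off $P$. It is separated, since $g(x+2)\ge g(x)+4$. So Lemma \ref{match}(2) applies to the match.

By construction $g(x)>Dx$ for all $x$. Put $z_x=2^{g(x)}-2^{Dx}$. Then $z_x>0$, and $z_{x+1}\ge 2^{g(x+1)-1}>z_x$. Define $h(y)=y+z_x$, where $x\in N$ is least with $y\le 2^{Dx}$. Then $h$ is increasing, it is not the identity, and $hed=eg$.
\end{proof}

\begin{theorem}\label{main1}
From a $\Sigma^1_1$ sentence $\varphi$ one can compute an $n$ such that $\ZFC$ proves $\III(E_n)\leftrightarrow(\III\wedge\varphi)$. From a $\Pi^0_1$ sentence $\varphi$ one can compute an $n$ such that $\ZFC$ proves $\Emb(E_n)\leftrightarrow(0^\sharp\text{ exists}\wedge\varphi)$.
\end{theorem}

\begin{proof}
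If $\varphi$ is $\Pi^0_1$, let $\Phi_n$ ignore its oracle and search for a counterexample to $\varphi$. By Lemma \ref{En}(1) and (3), $E_n$ is solvable just in case $\varphi$ holds. Now apply Proposition \ref{transferL}.

If $\varphi$ is $\Sigma^1_1$, Kleene's normal form gives a primitive recursive tree $\mathcal T\subseteq\omega^{<\omega}$ that has an infinite branch just in case $\varphi$ holds. Let $\Phi_n$ list the elements $y_0<y_1<\cdots$ of its oracle. It halts if it finds an $l$ such that $\mathcal T$ has no node $\sigma$ of length $l$ with $\sigma(i)\le y_{i+1}$ for all $i<l$. If $\Phi_n^X$ diverges for an infinite $X$, then $\mathcal T$ has a branch by K\"onig's lemma.

Conversely, let $f$ be a branch. Choose $X=\{y_0<y_1<\cdots\}$ so that $y_{i+1}-y_i>\max_{l\le i}f(l)$ for all $i$. For any $y$ there is a $t$ such that $X-y$ is listed by $y'_i=y_{i+t}-y$. Then $y'_{i+1}\ge y'_{i+1}-y'_i>f(i)$, so $\Phi_n^{X-y}$ diverges.

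By Lemma \ref{En}(2) and (3), $E_n$ has a solution in $\omega$ just in case $\varphi$ holds. Now apply Proposition \ref{transferV}.
\end{proof}

\begin{remark}
If $\III$ holds, then it is a $\Sigma^1_1$-complete problem to decide which finite systems of equations have solutions in nontrivial rank-into-rank embeddings. The corresponding problem for $L$ is only $\Pi^0_1$. The difference comes from Kunen's theorem, which forces the orbits in Proposition \ref{transferV} to have order type $\omega$.
\end{remark}

\section{Pullbacks and well-foundedness}\label{pullbacks}

The proof of Corollary \ref{upper} shows that equations alone make no use of the well-foundedness of the ordinals, since Higman's lemma supplies it for free. Pullbacks provide preimages, and these escape Higman's lemma.

Let $\prec^X_n$ be the $n$th binary relation on $\omega$ that is recursively enumerable in $X$. By dovetailing, there is a machine $M_1$ with two special states $q_<$ and $q_=$ that behaves as follows on input $n$ with oracle $X$. The pairs that occupy its first two registers in state $q_<$ are exactly the $(m,m')$ with $m\prec^X_nm'$. The pairs that occupy them in state $q_=$ are exactly the $(m,m)$ with $m<\omega$.

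We introduce new unknowns together with their intended meanings. Let $\gamma\ge2$ be a countable ordinal and let $\rho_1,\rho_2\colon N\to\gamma$ be arbitrary functions. Below, $x,y\in N$ and $\xi<\gamma$, while $1\le i\le K$ and $\varepsilon\in\{1,2\}$.
\begin{align*}
\Delta(x)&=(x,x), & \Gamma(x,\xi)&=(x,\xi,x),\\
\bar B_i(x,y)&=(p_ix,y), & B_i(x,\xi,y)&=(p_ix,\xi,y),\\
\bar C_i(x,y)&=(x,p_iy), & C_i(x,\xi,y)&=(x,\xi,p_iy),\\
Y_\varepsilon(x)&=(x,\rho_\varepsilon(x)), & \bar Y_\varepsilon(x,y)&=(x,\rho_\varepsilon(x),y),\\
A_i(x,\xi)&=(p_ix,\xi).
\end{align*}
All of these maps are increasing and non-surjective. The system will let us recover the values of $\rho_\varepsilon$ from $Y_\varepsilon$ by undoing the maps $A_i$.

\begin{definition}
The marked system $F_n$ consists of $\mathrm{Run}(M_1,n)$, the equations
\begin{gather}
\Delta a_i=\bar C_i\bar B_i\Delta,\quad \bar B_i\bar C_l=\bar C_l\bar B_i,\quad \bar Y_\varepsilon\bar C_i=C_i\bar Y_\varepsilon,\quad \bar Y_\varepsilon\Delta=\Gamma Y_\varepsilon,\label{F1}\\
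A_iA_l=A_lA_i,\qquad Y_\varepsilon a_i=A_iY_\varepsilon\ \ (i\ne\varepsilon),\label{F2}
\end{gather}
the pullback squares
\begin{equation}\label{F3}
B_i\circ C_l=C_l\circ B_i,\qquad \Gamma\circ A_l=C_l\circ(B_l\Gamma),
\end{equation}
and, for a new predicate $G$,
\begin{equation}\label{F4}
(Y_1,Y_2)\approx(u_G,v_G),\qquad R_{q_<}(x)\to G(x),\qquad R_{q_=}(x)\to\neg G(x).
\end{equation}
\end{definition}

\begin{lemma}\label{Fn}
$F_n$ is solvable if and only if $\prec_n^X$ is well-founded for some $X$.
\end{lemma}

\begin{proof}
Suppose that $\prec^X_n$ is well-founded, with rank function $\rk$. Take the standard interpretation with $X_y=X$ for all $y$. Put
\[\rho_1(x)=2\cdot\rk(\nu_1(x))+1,\qquad\rho_2(x)=2\cdot\rk(\nu_2(x)),\]
choose a countable $\gamma$ above all these values, and give the new unknowns their intended meanings. Then \eqref{F1} and \eqref{F2} hold by inspection. The squares in \eqref{F3} commute. They are pullbacks because a triple lies in $\ran C_l$ just in case $p_l$ divides its last coordinate.

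Let $G(x)$ mean that $\rho_1(x)<\rho_2(x)$. The clauses in \eqref{F4} are then true everywhere. The pair $(Y_1,Y_2)$ is separated, and since $\rho_1(x)\ne\rho_2(x)$, it has sign $+$ on $G$ and $-$ off $G$. By Lemmas \ref{match}, \ref{clause} and \ref{sorts}, $F_n$ is solvable.

Conversely, fix a solution and let $X$ be its oracle. For a sequence of indices $\sigma=(i_1,\dots,i_r)$, write $A_\sigma=A_{i_1}\cdots A_{i_r}$, and similarly for the other letters. We prove two claims by induction on the length of $\sigma$. Both are trivial when $\sigma$ is empty, so let $\sigma=l^\frown\tau$.

\emph{If $B_i(z)\in\ran C_\sigma$, then $z\in\ran C_\sigma$.} Say $B_i(z)=C_lC_\tau(z')$. The first pullback gives $z''$ with $z=C_l(z'')$ and $B_i(z'')=C_\tau(z')$. By induction $z''\in\ran C_\tau$.

\emph{If $\Gamma(w)\in\ran C_\sigma$, then $w\in\ran A_\sigma$.} Say $\Gamma(w)=C_lC_\tau(z)$. The second pullback gives $w'$ with $w=A_l(w')$ and $B_l\Gamma(w')=C_\tau(z)$. By the first claim $\Gamma(w')\in\ran C_\tau$, so by induction $w'\in\ran A_\tau$.

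Now \eqref{F1} gives
\[\Gamma Y_\varepsilon a_\sigma=\bar Y_\varepsilon\Delta a_\sigma=\bar Y_\varepsilon\bar C_\sigma\bar B_\sigma\Delta=C_\sigma\bar Y_\varepsilon\bar B_\sigma\Delta.\]
By the second claim, $\ran Y_\varepsilon a_\sigma\subseteq\ran A_\sigma$. So for each $\vec m$ there is a unique point $w_\varepsilon(\vec m)$ with
\[Y_\varepsilon([\vec m])=A_1^{m_1}\cdots A_K^{m_K}(w_\varepsilon(\vec m)).\]
By \eqref{F2}, this point depends only on $m_\varepsilon$, and we write it as $w_\varepsilon(m_\varepsilon)$. By the match in \eqref{F4}, $G([\vec m])$ holds just in case $w_1(m_1)<w_2(m_2)$.

Suppose that $m\prec_n^Xm'$. The run of $M_1$ passes through $q_<$ with $(m,m')$ in the first two registers, and through $q_=$ with $(m',m')$. Lemma \ref{run} and the clauses in \eqref{F4} give
\[w_1(m)<w_2(m')\le w_1(m').\]
Thus $w_1$ is an order-preserving map from $\prec_n^X$ into a well-order.
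\end{proof}

\begin{theorem}\label{main2}
From a $\Sigma^1_2$ sentence $\varphi$ one can compute an $n$ such that $\ZFC$ proves $\Emb(F_n)\leftrightarrow(0^\sharp\text{ exists}\wedge\varphi)$.
\end{theorem}

\begin{proof}
By Kleene's normal form we can compute an $n$ such that $\varphi$ is provably equivalent to ``$\prec^X_n$ is well-founded for some $X$.'' Apply Lemma \ref{Fn} and Proposition \ref{transferL}.
\end{proof}

\section{The consistency strength of embedding axioms}\label{strength}

From now on, theories are recursively enumerable. We write $T\le_\Con U$ if $\ZFC\vdash\Con(U)\to\Con(T)$. Every positive comparison below is already provable in $\PA$, so any base theory between $\PA$ and $\ZFC$ would do.

We need two classical lemmas, whose short proofs we recall. The first is a form of the Friedman--Goldfarb--Harrington theorem (see \cite{Visser}). The second uses Kripke's construction of flexible formulas \cite{Kripke}.

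\begin{lemma}\label{FGH}
For every theory $S\supseteq\ZFC$ and every $\Pi^0_1$ sentence $\chi$ there is a $\Pi^0_1$ sentence $\pi$ such that $\PA\vdash\Con(S+\pi)\leftrightarrow(\Con(S)\wedge\chi)$.
\end{lemma}

\begin{proof}
By the diagonal lemma, let $\sigma$ be a $\Sigma^0_1$ sentence saying that $\chi$ has a counterexample $x$ such that no $y<x$ codes an $S$-proof of $\sigma$. Let $\pi$ be $\neg\sigma$, and reason in $\PA$. If $\chi$ fails, then $\sigma$ is either true or provable in $S$. In both cases $S\vdash\sigma$, so $S+\pi$ is inconsistent. If $\chi$ holds and $y$ codes an $S$-proof of $\sigma$, then $S$ verifies this proof and verifies that $\chi$ has no counterexample $x\le y$. So $S\vdash\neg\sigma$, and $S$ is inconsistent.
\end{proof}

\begin{lemma}\label{Kripke}
Let $\chi$ be a $\Pi^0_1$ sentence consistent with $\ZFC$. Let $\preceq$ be a primitive recursive relation that is provably a partial order in $\PA$. There are true $\Pi^0_1$ sentences $\chi_p$, each implying $\chi$ in $\PA$, such that $\PA\vdash\chi_q\to\chi_p$ if $p\preceq q$, and $\ZFC\nvdash\chi_q\to\chi_p$ otherwise.
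\end{lemma}

\begin{proof}
By the recursion theorem, there is a program that searches for a proof in $\ZFC+\chi$ of a sentence ``this program does not output $p$,'' and outputs $p$ for the first such proof it finds. By consistency it finds none. So for each $p$ it is consistent with $\ZFC+\chi$ that the program outputs $p$. Let $\chi_q$ say that $\chi$ holds and that the program outputs no $p\preceq q$. This is true, since $\ZFC$ refutes every false $\Pi^0_1$ sentence. If $p\npreceq q$, then a model of $\ZFC+\chi$ in which the output is $p$ satisfies $\chi_q\wedge\neg\chi_p$.
\end{proof}

In the next two results, either $S$ is $\ZFC+\III$ and $S_n$ is $\ZFC+\III(E_n)$, or else $S$ is $\ZFC+{}$``$0^\sharp$ exists'' and $S_n$ is $\ZFC+\Emb(E_n)$.

\begin{theorem}\label{universal}
Let $\chi$ be a $\Pi^0_1$ sentence such that $\PA\vdash\chi\to\Con(S)$. Then there is an $n$ such that $\PA\vdash\Con(S_n)\leftrightarrow\chi$. If $S$ and $\chi$ are true, then so is $S_n$. In particular, every theory obtained by adding axioms to $S$ is equiconsistent with some $S_n$.
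\end{theorem}

\begin{proof}
Take $\pi$ from Lemma \ref{FGH}. By Theorem \ref{main1} there is an $n$ such that $S_n$ and $S+\pi$ are equivalent over $\ZFC$, and $\PA$ verifies this by checking one proof. If $\chi$ is true, then $S+\pi$ is consistent, so $\pi$ is true. For the last claim, let $\chi$ be the consistency statement of the given theory.
\end{proof}

For instance, some $\Emb(E_n)$ is equiconsistent with a supercompact cardinal, and some $\III(E_n)$ is equiconsistent with Woodin's axiom $\mathsf{I0}$.

\begin{corollary}\label{posets}
Assume that $\ZFC+\Con(S)$ is consistent. Then every countable partial order embeds into the theories $S_n$ under $\le_\Con$. If $S$ is true, the embedding can be taken to use only true theories.
\end{corollary}

\begin{proof}
Every countable partial order embeds into the clopen subsets of $2^\omega$ under inclusion. Apply Lemma \ref{Kripke} to this order and to $\chi=\Con(S)$, and then apply Theorem \ref{universal} to each $\chi_p$.
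\end{proof}

So there are infinite antichains and infinite descending sequences. The agreement of arithmetical consequences described by Steel fails as well.

\begin{corollary}\label{diverge}
Assume that $\ZFC+\III$ is consistent. Among the axioms $\III(E_n)$ that are equiconsistent with $\III$ there are:
\begin{enumerate}
\item two that contradict each other;
\item two that are true if $\III$ is, and whose sets of arithmetical consequences are incomparable under inclusion.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\rho$ be the Rosser sentence of $S=\ZFC+\III$. It is true, and both $S+\rho$ and $S+\neg\rho$ are equiconsistent with $S$. For (1), apply Theorem \ref{main1} to $\rho$ and $\neg\rho$. For (2), let $\rho'$ be the Rosser sentence of $S+\neg\rho$, and apply it to $\rho\vee\rho'$ and $\rho\vee\neg\rho'$. Both sentences follow from $\rho$, and neither implies the other over $S$.
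\end{proof}

\section{The ordinal analysis of embedding axioms}\label{ordinals}

For $1\le l<\omega$, let $\alpha_l=\omega_l^{\mathsf{CK}}$. We recall the ordinals studied in \cite{Pohlers, JeonWalsh}.

\begin{definition}
For a true theory $T\supseteq\ZFC$, let $|T|_l$ be the least $\beta$ such that $L_\beta\vDash\sigma$ for every $\Sigma_1$ sentence $\sigma$ with $T\vdash\sigma^{L_{\alpha_l}}$.
\end{definition}

Both parts of the next lemma are essentially in \cite{Pohlers, JeonWalsh}.

\begin{lemma}\label{JW}
Let $T$ and $U$ be true extensions of $\ZFC$.
\begin{enumerate}
\item If $\theta$ is a $\Pi_1$ sentence true in $L_{\alpha_l}$, then $|T+\theta^{L_{\alpha_l}}|_l=|T|_l$.
\item There is a $\Sigma_1$ sentence $\sigma$ true in $L_{\alpha_l}$ such that $|T+\sigma^{L_{\alpha_l}}|_l>|U|_l$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\beta=|T|_l\le\alpha_l$. If $T+\theta^{L_{\alpha_l}}$ proves $\sigma^{L_{\alpha_l}}$ with $\sigma\in\Sigma_1$, then $L_\beta\vDash\neg\theta\vee\sigma$. By downward absoluteness $L_\beta\vDash\theta$, so $L_\beta\vDash\sigma$.

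(2) The set of theorems of $U$ belongs to $L_{\alpha_l}$. By $\Sigma_1$-Collection, there is a $\xi<\alpha_l$ such that $L_\xi$ satisfies every $\Sigma_1$ sentence that $U$ proves to hold in $L_{\alpha_l}$. Let $\sigma$ be the $\Sigma_1$ sentence saying that there is such a $\xi$. If $L_\beta\vDash\sigma$, then $\beta>|U|_l$.
\end{proof}

\begin{corollary}\label{blind}
Let $E$ be a system. If $\III(E)$ is true, then $|\ZFC+\III(E)|_l=|\ZFC+\III|_l$ for all $l$. The same holds for $\Emb(E)$ and ``$0^\sharp$ exists.''
\end{corollary}

\begin{proof}
A $\Sigma^1_1$ sentence says that some recursive tree has a branch. Provably in $\ZFC$, this holds just in case $L_{\alpha_l}$ contains no rank function for the tree, which is a $\Pi_1$ statement about $L_{\alpha_l}$. Apply Corollary \ref{upper} and Lemma \ref{JW}(1).
\end{proof}

Thus the true theories of Corollary \ref{posets} all occupy a single point of each ordering $|\cdot|_l$. Indeed, by Theorem \ref{main1}, over $\ZFC+\III$ the true axioms $\III(E)$ are exactly the true $\Sigma^1_1$ sentences, which form the oracle in Walsh's well-ordering theorem \cite{Walsh}. Marked systems reach beyond this oracle.

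\begin{theorem}\label{independent}
Assume that there is a measurable cardinal. Let $\preceq$ be a partial order, and let $<_1,\dots,<_r$ be linear orders, on one finite set. There are true theories $T_p$ of the form $\ZFC+\Emb(F_n)$ such that $T_p\le_\Con T_q$ if and only if $p\preceq q$, and, for $1\le l\le r$, $|T_p|_l<|T_q|_l$ if and only if $p<_lq$.
\end{theorem}

\begin{proof}
Let $S$ be $\ZFC+{}$``$0^\sharp$ exists.'' We first build true $\Sigma^1_2$ sentences $\varphi_p$, starting from $0=0$, in stages $l=r,r-1,\dots,1$. At stage $l$ we run through the indices in the order $<_l$. If $p$ has an immediate predecessor $p'$, we use Lemma \ref{JW}(2) to conjoin a true sentence $\sigma^{L_{\alpha_l}}$ to $\varphi_p$, so that
\[|S+\varphi_p|_l>|S+\varphi_{p'}|_l.\]
The added sentence is provably $\Sigma^1_2$, since it is witnessed by a countable well-founded structure. For $l'>l$, it is provably equivalent to a $\Pi_1$ statement about $L_{\alpha_{l'}}$, namely, that $L_\xi\vDash\sigma$ whenever $\xi$ is the $l$th admissible ordinal above $\omega$. By Lemma \ref{JW}(1), it does not disturb the ordinals arranged at earlier stages. So in the end the ordinals of the theories $S+\varphi_p$ are ordered as required.

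Let $\chi$ be the conjunction of the sentences $\Con(S+\varphi_p)$. If $\kappa$ is measurable, then $V_\kappa$ satisfies each $S+\varphi_p$. So $\chi$ is true, and $V_\kappa\vDash\ZFC+\chi$. Take sentences $\chi_p$ from Lemma \ref{Kripke}. By Lemma \ref{FGH} there are $\Pi^0_1$ sentences $\pi_p$ with
\[\PA\vdash\Con(S+\varphi_p+\pi_p)\leftrightarrow\chi_p.\]
Each $\pi_p$ is true, because $\chi_p$ is true. So by Lemma \ref{JW}(1), adding it changes none of the ordinals. By Theorem \ref{main2}, $S+\varphi_p+\pi_p$ is equivalent to a theory $T_p$ of the required form.
\end{proof}

\section{The form of large cardinal axioms}\label{discussion}

\subsection{Completeness}

G\"odel suggested that an axiom of infinity might be characterized as a true proposition with a certain decidable formal structure, and that such axioms might decide every statement of set theory \cite{Godel}. Our axioms have a decidable formal structure, and for them we have found the exact extent of completeness. Over $\ZFC+{}$``$0^\sharp$ exists,'' and assuming that $0^\sharp$ does exist, the true axioms $\Emb(F)$ have the same consequences as the true $\Sigma^1_2$ sentences. In particular, they decide every $\Pi^1_1$ sentence. The failure of linearity is a consequence of this expressive power.

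\subsection{Diagrams without loops}

All of our embeddings map a structure to itself, and this is essential. Consider a finite acyclic directed graph with some equations between parallel paths. It gives an axiom saying that one can assign sets $V_\alpha$ to the vertices, and elementary embeddings with critical points to the arrows, so that the equations hold. If the longest path has length $m$, this axiom is equivalent to the existence of a chain of $m$ composable embeddings with critical points. Indeed, given such a chain, send each vertex to the position given by the length of the longest path ending there, and each arrow to the corresponding composite. So these axioms are pre-well-ordered by implication.

Loop-free diagrams become much more expressive if they may also name ordinals, including critical points, and prescribe their order and their images. They then reach the region of the $n$-huge cardinals. Our method says nothing about them, and they seem the right place to look for a positive theorem.

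\begin{question*}
Are the axioms given by finite loop-free diagrams with named ordinals pre-well-ordered by consistency strength?
\end{question*}

\end{document}
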